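\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\F{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\tb}{\mathit{tb}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\sm}[1]{\left[\begin{smallmatrix}#1\end{smallmatrix}\right]}

\begin{document}

\title[Weighted rulings and Chekanov--Eliashberg algebras]{Weighted rulings and the dimensions of representations of the Chekanov--Eliashberg algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
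We attach a rational polytope to the front of a Legendrian knot in $\R^3$ and prove that, over any field, the Chekanov--Eliashberg algebra has an $n$-dimensional representation exactly when the $n$-th dilate of the polytope contains an integer point. This replaces the infinite family of satellites in a theorem of Ng and Rutherford by one linear system. We deduce that every submonoid of $\N$ is the set of dimensions of representations for some knot, so that every positive integer occurs as a minimal dimension. We also show that a finite-dimensional representation exists if and only if the characteristic algebra has the rank property, and that this can be decided in polynomial time, whereas existence in any fixed dimension is NP-complete.
\end{abstract}

\maketitle

\section{Introduction}

A combinatorial existence problem often becomes more tractable when fractional solutions are allowed. The perfect matchings of a graph, for instance, are the integer points of a polytope, whose points are the nonnegative edge weights that sum to $1$ at each vertex. In Legendrian knot theory, matchings appear in the guise of normal rulings, which pair the strands of a front diagram on each vertical line. This article introduces a fractional version of normal rulings and shows that it governs the existence of representations of the Chekanov--Eliashberg differential graded algebra (DGA) $\A(K,*)$ of a Legendrian knot $K\subset\R^3$.

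By work of Fuchs, Ishkhanov and Sabloff \cite{F,FI,Sab}, extended to all fields by Leverson \cite{Lev}, the DGA has a $1$-dimensional representation precisely when $K$ has a normal ruling. Ng and Rutherford \cite{NR} proved that it has an $n$-dimensional representation over $\Z/2$ precisely when the satellite of $K$ with the $n$-stranded full twist has a normal ruling. Leverson and Rutherford \cite{LR} and Murray and Rutherford \cite{MR} refined this by expressing counts of representations over finite fields (of characteristic $2$, in the ungraded case) through satellite ruling polynomials and the colored HOMFLY-PT and Kauffman polynomials. These criteria use new and larger links for each $n$. They give no finite test for the existence of a representation of unspecified dimension, and they do not say which sets of dimensions are possible.

Our criterion uses only the front of $K$. In Section~\ref{sec:rulings} we define its \emph{ruling polytope} $P(K)$ by explicit linear equations and inequalities with coefficients $0,\pm1$. A front with $c$ crossings and cusps requires at most $c^3$ unknowns. The integer points of $P(K)$ are the normal rulings, and we call the integer points of $nP(K)$ \emph{weighted rulings} of weight $n$. The ungraded case of the main result reads as follows.

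\begin{theorem}[cf.\ Theorem~\ref{thm:main}]\label{thm:intro}
Let $K\subset\R^3$ be a Legendrian knot, $\F$ a field, and $n\geq1$. Then $\A(K,*)$ has an ungraded $n$-dimensional representation over $\F$ if and only if $nP(K)$ contains an integer point.
\end{theorem}

Sivek \cite{Siv} found knots whose smallest representation has dimension $2$, and raised the question of whether the minimal dimension can be $3$ or more. The case of dimension $3$ is posed again in \cite{NR}, and to our knowledge it has remained open. Theorem~\ref{thm:intro} leads to a complete answer. Because representations have direct sums, their dimensions together with $0$ form a submonoid of $\N=\{0,1,2,\dots\}$. There is no other restriction.

\begin{theorem}[cf.\ Theorem~\ref{thm:monoid}]\label{thm:intromonoid}
For every submonoid $S\subset\N$ there is a Legendrian knot whose DGA has a representation of dimension $n\geq1$ if and only if $n\in S$. One knot serves for all fields and all gradings.
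\end{theorem}

The polytope also explains why representations can fail to exist. A ring has the \emph{rank property} if, for all $m>n$, the identity matrix $I_m$ is not the product of an $m\times n$ and an $n\times m$ matrix. The characteristic algebra of $K$ must have this property in order to have a finite-dimensional representation, and Dimitroglou Rizell and Golovko \cite{DRG} showed that a nonzero characteristic algebra can lack it. For knots in $\R^3$ this is the only obstruction.

\begin{theorem}[cf.\ Theorem~\ref{thm:rank}]\label{thm:introrank}
The DGA $\A(K,*)$ has a finite-dimensional representation if and only if the characteristic algebra of $K$ has the rank property, and if and only if $P(K)\neq\emptyset$.
\end{theorem}

\noindent
In particular, the existence of a finite-dimensional representation, another question left open in \cite{Siv}, can be decided in polynomial time (Corollary~\ref{cor:poly}). For each fixed $n$, on the other hand, the existence of an $n$-dimensional representation is NP-complete (Theorem~\ref{thm:hard}).

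\begin{remark}
Several ideas below are borrowed. Reading a normal ruling from the normal form of a filtered complex \cite{Bar} goes back to Chekanov and Pushkar \cite{ChP}; see also \cite{Henry,STZ}. Our Crossing Lemma is a weighted form of the one in \cite{NR}. The use of zigzags in Section~\ref{sec:dimensions} is suggested by the analysis of stabilized companions in the same paper.
\end{remark}

Section~\ref{sec:background} fixes conventions and translates representations into sequences of matrices. Weighted rulings are the subject of Section~\ref{sec:rulings}. Theorems~\ref{thm:intro} and~\ref{thm:introrank} are proved in Section~\ref{sec:reps}. In Section~\ref{sec:dimensions} we encode systems of linear equations in knots and obtain Theorem~\ref{thm:intromonoid}.

\section{Background}\label{sec:background}

\subsection{Fronts and normal rulings}

The \emph{singularities} of a front are its crossings and cusps, which we take to have distinct $x$-coordinates. A \emph{slice} is a vertical strip between consecutive singularities. Its strands are numbered $1,\dots,N$ from top to bottom, and a \emph{block} is a set of consecutive strands. We write $\sigma_k$ for a crossing of strands $k$ and $k+1$. A front is a \emph{plat} if it consists of a braid in the $\sigma_k$, closed at both ends by cusps that join strands $2i-1$ and $2i$.

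Let $K$ be an oriented Legendrian knot with rotation number $r(K)$, and let $d\geq0$ divide $2r(K)$. Thus $d=1$ is the ungraded case and $d=0$ the $\Z$-graded case. Fix a Maslov potential $\mu$: a $\Z/d$-valued function on $K$, locally constant away from cusps, and larger by $1$ on the upper branch of each cusp than on the lower.

At a crossing $\sigma_k$ we order the remaining positions by
\begin{equation}\label{eq:order}
k+2\prec k+3\prec\dots\prec N\prec1\prec\dots\prec k-1.
\end{equation}
A \emph{normal ruling} \cite{ChP,F} partitions the strands of each slice into pairs, subject to the following rules. At a cusp, the two branches are paired and the other pairs are unchanged. At a crossing $\sigma_k$, the crossing strands are not paired. Either the pairing follows the strands through the crossing, or the crossing is a \emph{switch}, meaning that the same positions are paired on both sides. At a switch, the partner $a$ of $k$ and the partner $b$ of $k+1$ must satisfy $b\prec a$; this is the usual normality condition. The ruling is \emph{$d$-graded} if in each pair the potential of the upper strand exceeds that of the lower by $1$. The same definition applies to links and tangles.

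\subsection{Representations of the DGA}

We use the DGA $(\A(K,*),\partial)$ of \cite{Ch,ENS} over $\Z$, in the fully noncommutative form of \cite{NR,LR}. It is freely generated by the crossings and right cusps of the front and by an invertible element $t$, attached to the base point $*$. Modulo $d$, the degree of $t$ is $0$ and that of a crossing $\sigma_k$ is $\mu(k)-\mu(k+1)$, computed on its left.

An \emph{$R$-valued representation} is a unital ring homomorphism $f:\A(K,*)\to R$ with $f\circ\partial=0$. For a field $\F$ and $n\geq1$, an $n$-dimensional representation is one with $R=\Mat_n(\F)$. Matrices act on row vectors throughout. If $V=\F^n$ is graded by $\Z/d$, we call $f$ \emph{$d$-graded} when $f(a)$ raises degrees by $|a|$ for homogeneous $a$. We record the graded dimension as
\[
\bn=\sum_{g\in\Z/d}(\dim V^g)\,T^g\ \in\ \Z[T^{\pm1}]/(T^d-1).
\]
Inequalities in this ring are meant coefficientwise. The \emph{characteristic algebra} over $\F$ is the quotient of $\A(K,*)\otimes\F$ by the two-sided ideal generated by the image of $\partial$ \cite{Ng}.

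The existence of an $R$-valued representation, or of a $d$-graded representation on $V$, is invariant under Legendrian isotopy. It is also unaffected if $*$ is replaced by several base points, each with its own invertible generator. Indeed, moving base points changes the DGA by an isomorphism, and splitting one into several substitutes a product of the new generators for $t$. See \cite[Section 2.6]{NR} and \cite[Section 2.1]{LR}.

\subsection{The matrices of a plat}

Let $K$ be a plat with $N$ strands and crossings $q_1,\dots,q_M$ from left to right, where $q_m$ has type $\sigma_{k_m}$. In any slice, put $\epsilon_i=1$ or $-1$ according as strand $i$ points right or left. Given elements $x_1,\dots,x_M$ of a ring $R$, let $B_m$ be the $N\times N$ identity matrix with the block $\sm{x_m&1\\1&0}$ in rows and columns $k_m,k_m+1$. Let $D_0$ have the entries $\epsilon_{2i-1}$, taken at the left end of the braid, in positions $(2i-1,2i)$ and zeros elsewhere. Set
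\[
D_m=B_m^{-1}D_{m-1}B_m .
\]
We call $(x_1,\dots,x_M)$ \emph{admissible} if
\begin{itemize}
\item[(a)] the $(k_m,k_m+1)$ entry of $D_{m-1}$ is zero for every $m$, and
\item[(b)] the $(2i-1,2i)$ entry of $D_M$ is a unit for every $i$.
\end{itemize}
All the $D_m$ have square zero, and (a) implies inductively that they are strictly upper triangular. The next lemma is a standard reformulation of the differential; compare \cite{Ka,Henry,Siv2}.

\begin{lemma}\label{lem:matrices}
An $R$-valued representation exists if and only if there is an admissible sequence in $R$. A $d$-graded representation on $V$ exists if and only if there is an admissible sequence of endomorphisms of $V$ with $x_m$ of degree $|q_m|$.
\end{lemma}

\begin{proof}
Put a base point at each right cusp $c_i$. We use the description of $\partial$ in \cite[Sections 2.2--2.3]{Ng}. Disks are embedded, and each has an upper and a lower boundary path running from a left cusp to its rightmost point. A corner covering the lower quadrant of an even crossing carries the sign $-1$. (Putting these signs on the upper quadrants instead amounts to negating the even crossings.)

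In a given slice, let $A_{ij}$ be the signed sum of the words of the partial disks that start at a left cusp and arrive with boundary on strands $i<j$. If $A$ and $A'$ are taken to the left and right of a crossing $q$ of type $\sigma_k$, then $\partial q=A_{k,k+1}$ and $A'_{k,k+1}=0$. For $i<k$ and $j>k+1$,
\begin{align*}
A'_{ik}&=A_{ik}q+A_{i,k+1}, & A'_{i,k+1}&=A_{ik},\\
A'_{kj}&=A_{k+1,j}, & A'_{k+1,j}&=A_{kj}-\epsilon_k\epsilon_{k+1}\,qA_{k+1,j},
\end{align*}
and the other entries agree. At the right end, $\partial c_i=t_i^{\pm1}+A_{2i-1,2i}$.

Substitute $x_m$ for $q_m$. As long as the equations $\partial q_m=0$ hold, the recursion shows that the matrices $(\epsilon_iA_{ij})$ become $D_0,D_1,\dots$. These equations are therefore equivalent to (a). The equations $\partial c_i=0$ can then be solved for invertible $t_i$ exactly when (b) holds, and the $c_i$ may be sent to $0$.
\end{proof}

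In the graded case $D_m$ acts on $C=C_1\oplus\dots\oplus C_N$, where $C_i$ is $V$ with degrees raised by the potential of strand $i$ in the corresponding slice. With these gradings $B_m$ has degree $0$ and $D_m$ has degree $-1$.

\subsection{Rank functions}

A \emph{Sylvester rank function} on a ring $R$ (see \cite{HL}) assigns a real number $\rk A\geq0$ to each matrix over $R$, so that $\rk 0=0$, $\rk I_1=1$, and
\[
\rk(XAY)\leq\rk A,\qquad \rk(A\oplus B)=\rk A+\rk B\leq\rk\sm{A&C\\0&B}.
\]
Such a function is invariant under invertible row and column operations. Two familiar inequalities carry over from linear algebra:
\begin{gather}
\rk(XA)+\rk(AY)\leq\rk A+\rk(XAY),\label{eq:frob}\\
\rk\sm{A\\B\\C}+\rk C\leq\rk\sm{A\\C}+\rk\sm{B\\C}.\label{eq:submod}
\end{gather}
For \eqref{eq:frob}, row and column operations turn $A\oplus XAY$ into $\sm{AY&A\\0&XA}$. For \eqref{eq:submod}, they turn $\sm{A\\C}\oplus\sm{B\\C}$ into the block triangular matrix $\sm{A&0\\B&B\\C&0\\0&C}$. The version of \eqref{eq:submod} for columns is proved in the same way.

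\section{Weighted Rulings}\label{sec:rulings}

\subsection{The ruling polytope}

\begin{definition}\label{def:weighted}
A \emph{$d$-graded weighted ruling of weight $\bn$} assigns to each slice a matrix $(w_{ij})$, indexed by its strands, with nonnegative entries in $\Z[T^{\pm1}]/(T^d-1)$, such that the following hold.
\begin{itemize}
\item[(W1)] $w_{ii}=0$, and $w_{ij}=Tw_{ji}$ for $i<j$.
\item[(W2)] $\sum_jw_{ij}=T^{\mu(i)}\bn$ for every $i$.
\item[(W3)] At a cusp, the two branches have weight zero with all other strands, and the weights among the other strands are unchanged.
\item[(W4)] Let $w,w'$ be the matrices to the left and right of a crossing $\sigma_k$. Then $w_{k,k+1}=w'_{k,k+1}=0$, and for $a,b\notin\{k,k+1\}$ we have $w_{ab}=w'_{ab}$ and
\[
w_{ka}-w'_{k+1,a}=w'_{ka}-w_{k+1,a}=:\delta_a .
\]
\item[(W5)] At such a crossing, for all $i<k$ and $j>k+1$,
\[
\sum_{a=i}^{k-1}\delta_a\geq0,\qquad\sum_{a=k+2}^{j}\delta_a\leq0 .
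\]
\end{itemize}
The \emph{ruling polytope} $P(K)$ of the front is the set of nonnegative real solutions of (W1)--(W5) with $T=1$ and $\bn=1$.
\end{definition}

The ungraded weighted rulings of weight $n$ are the integer points of $nP(K)$. Setting $T=1$ turns any weighted ruling into an ungraded one.

Position $k$ on the left of $\sigma_k$ and position $k+1$ on the right belong to the same strand, so (W2) gives $\sum_a\delta_a=0$. Hence (W5) is equivalent to
\begin{equation}\label{eq:dominance}
\sum_{b\preceq a}\delta_b\leq0\quad\text{for all }a .
\end{equation}

\begin{example}\label{ex:sum}
Given a $d$-graded normal ruling, put $w_{ij}=T^{\mu(i)}$ if $i$ is paired with $j$, and $w_{ij}=0$ otherwise. Then $\delta=0$ except at switches. At a switch with partners $a$ and $b$, the only nonzero terms are $\delta_a=-\delta_b=T^{\mu(k)}$, and \eqref{eq:dominance} says that $b\prec a$. In this way normal rulings are exactly the weighted rulings of weight $1$.

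A $d$-graded normal ruling of some of the components of a tangle, extended by zero, satisfies every condition but (W2). These conditions are preserved by addition. So if a list of such rulings covers each component exactly $n$ times, its sum is a weighted ruling of weight $n=nT^0$.
\end{example}

\subsection{Passing one block across another}

Call a set of strands in a slice \emph{closed} if it has weight zero with all other strands. By (W4), the sum $w_{ka}+w_{k+1,a}$ is conserved at $\sigma_k$. Thus if a set of strands has weight zero with some other strand, this persists through crossings within the set. In particular, such crossings keep a closed set closed.

\begin{lemma}[Crossing Lemma]\label{lem:crossing}
Suppose that in some portion of a front, a block $P$ descends across the block $Q$ directly below it. Assume that each strand of $P$ crosses each strand of $Q$ once, and that this portion has no other singularities. Then throughout the portion, any weighted ruling has weight zero between $P$ and $Q$, and the weights within $P$ and within $Q$ are constant.
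\end{lemma}

\begin{proof}
The second claim follows from the first and (W4). For the first we may set $T=1$. Conditions (W1)--(W5) are then invariant under reflecting the front in a horizontal or vertical line.

Suppose that $p\in P$ and $q\in Q$ have positive weight in some slice. Choose $p$, $q$ and the slice to minimize the difference of their positions. After a reflection in a vertical line if necessary, $p$ and $q$ have yet to cross. Move right to the first crossing that involves either of them. Their positions and weight have not changed, so by (W4) they do not cross each other here. After a reflection in a horizontal line, which exchanges the roles of $P$ and $Q$, we may assume that this crossing involves $p$. So on its left $p$ has position $k$, a strand of $Q$ has position $k+1$, and $q$ has position $j\geq k+2$.

Let $k+2\leq a\leq j$. If strand $a$ lies in $P$, minimality gives $w_{k+1,a}=0$, so $\delta_a=w'_{ka}\geq0$. If it lies in $Q$, minimality gives $w'_{k+1,a}=0$, so $\delta_a=w_{ka}\geq0$. In particular $\delta_j=w_{kj}>0$. Thus $\sum_{a=k+2}^j\delta_a>0$, contrary to (W5).
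\end{proof}

\begin{lemma}\label{lem:plat}
Every front is Legendrian isotopic to a plat that admits $d$-graded weighted rulings of exactly the same weights.
\end{lemma}

\begin{proof}
Using Reidemeister II moves, draw each left cusp out into a thin finger that rises across the strands above it and then runs above the whole diagram to the far left. Fingers that start further right run higher. Similarly draw each right cusp down and then to the far right, with fingers that start further left running lower. The result is a plat in which the original crossings keep their order.

A weighted ruling of the original front extends to the plat: let the two strands of each finger form a closed set, and take $\delta=0$ at the new crossings. Conversely, in a weighted ruling of the plat, each finger is closed at its cusp. By Lemma~\ref{lem:crossing} and (W2) it is closed along its whole length. Then $\delta=0$ at the new crossings, and deleting the fingers leaves a weighted ruling of the original front.
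\end{proof}

\section{Finite-Dimensional Representations of $\A(K,*)$}\label{sec:reps}

\subsection{Criteria for the existence of representations}

We first state the results, for an arbitrary front of $K$.

\begin{theorem}\label{thm:main}
Let $K\subset\R^3$ be a Legendrian knot, let $d$ divide $2r(K)$, and let $\bn\neq0$. The following are equivalent:
\begin{itemize}
\item[(i)] $\A(K,*)$ has a $d$-graded representation of graded dimension $\bn$ over some field.
\item[(ii)] $\A(K,*)$ has such a representation over every field.
\item[(iii)] The front of $K$ has a $d$-graded weighted ruling of weight $\bn$.
\end{itemize}
\end{theorem}

Taking $\F=\Z/2$ shows that these conditions are also equivalent to the satellite conditions of \cite{NR}. For $\bn=1$ we recover the theorems of \cite{F,FI,Sab,Lev} on the existence of augmentations.

\begin{theorem}\label{thm:rank}
For a Legendrian knot $K\subset\R^3$ and a field $\F$, the following are equivalent:
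\begin{itemize}
\item[(i)] $\A(K,*)$ has an ungraded finite-dimensional representation over $\F$.
\item[(ii)] The characteristic algebra of $K$ over $\F$ has the rank property.
\item[(iii)] $\A(K,*)$ has an $R$-valued representation for some ring $R$ with the rank property.
\item[(iv)] $P(K)\neq\emptyset$.
\end{itemize}
\end{theorem}

For example, a representation with values in a division ring or a nonzero Noetherian ring forces the existence of a finite-dimensional one. By \cite[Theorem 1.2]{NR}, condition (i) for $\F=\Z/2$ depends only on $\tb(K)$ and the smooth type of $K$, and it implies that $\tb(K)$ is maximal. The same is therefore true of the rank property.

\begin{corollary}\label{cor:poly}
Given a front with $c$ singularities, one can decide in time polynomial in $c$ whether $\A(K,*)$ has an ungraded finite-dimensional representation. If so, it has one of dimension at most $c^{2c^3}$.
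\end{corollary}

\begin{proof}
There are at most $c$ slices, each with at most $c$ strands. So $P(K)$ is cut out by polynomially many constraints in $u\leq c^3$ unknowns, with coefficients and constant terms $0,\pm1$. Feasibility of such a system is decidable in polynomial time \cite{Kh}. If $P(K)$ is nonempty then, being bounded, it has a vertex. By Cramer's rule and Hadamard's inequality, the coordinates of the vertex have a common denominator $n\leq u^{u/2}\leq c^{2c^3}$. Now apply Theorem~\ref{thm:main}.
\end{proof}

\subsection{From representations to weighted rulings}

\begin{lemma}\label{lem:necessary}
Let $K$ be a plat.
\begin{itemize}
\item[(i)] If $\A(K,*)$ has a representation with values in a ring carrying a Sylvester rank function, then $P(K)\neq\emptyset$.
\item[(ii)] If $\A(K,*)$ has a $d$-graded representation of graded dimension $\bn$, then $K$ has a $d$-graded weighted ruling of weight $\bn$.
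\end{itemize}
\end{lemma}

\begin{proof}
We begin with (i). Lemma~\ref{lem:matrices} gives a matrix $D$ in each slice of the braid. Let $\rho(i,j)$ be the rank of the submatrix of $D$ with rows $\geq i$ and columns $\leq j$. Since $D$ is strictly upper triangular, this is also the rank of the principal submatrix on $[i,j]$, and it vanishes for $j\leq i$. Put $w_{ii}=0$ and, for $i<j$,
\begin{equation}\label{eq:w}
w_{ij}=\rho(i,j)-\rho(i+1,j)-\rho(i,j-1)+\rho(i+1,j-1),
\end{equation}
and let $w_{ji}=w_{ij}$. These numbers are nonnegative by \eqref{eq:frob}. They telescope:
\begin{equation}\label{eq:telescope}
\sum_{a=i+1}^jw_{ia}=\rho(i,j)-\rho(i+1,j),\qquad
\sum_{a=i}^{j-1}w_{aj}=\rho(i,j)-\rho(i,j-1).
\end{equation}

\smallskip\noindent\emph{Step 1: row sums.}
Fix $i$, and group the indices into those less than, equal to and greater than $i$. Write
\[
D=\begin{bmatrix}P&\xi&Z\\0&0&\eta\\0&0&Q\end{bmatrix},\qquad
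G=\begin{bmatrix}P&\xi&0\\0&1&\eta\\0&0&Q\end{bmatrix}.
\]
Using the middle entry of $G$ to clear its row and column puts $-\xi\eta$ in the upper right corner. Because $D^2=0$, this equals $PZ+ZQ$, and it can be cleared in turn using $P$ and $Q$. Thus $\rk G=\rk P+1+\rk Q$. On the other hand, $G$ is block lower triangular with diagonal blocks $[P\ \xi]$ and $\sm{\eta\\Q}$. With \eqref{eq:telescope}, this gives
\[
\sum_jw_{ij}=\bigl(\rk[P\ \xi]-\rk P\bigr)+\bigl(\rk\sm{\eta\\Q}-\rk Q\bigr)\leq1 .
\]
The $N$ row sums add up to $2\rk D=2\rk D_0=N$, so each of them equals $1$. This is (W2).

\smallskip\noindent\emph{Step 2: cusps.}
In $D_0$ and $D_M$ the $(2i-1,2i)$ entries are units, so $w_{2i-1,2i}=1$. By (W2), all other weights above the diagonal vanish. Hence $w$ extends over the cusps so as to satisfy (W3).

\smallskip\noindent\emph{Step 3: crossings.}
At a crossing $\sigma_k$ we have $D'=B^{-1}DB$. Factor $B=U\tau$, where $U$ is upper unitriangular and $\tau$ is the transposition $(k\ k+1)$. The matrix $E=U^{-1}DU$ is strictly upper triangular, has $E_{k,k+1}=0$, and has the same ranks $\rho(i,j)$ as $D$. Let $e(J)$ be the rank of its principal submatrix on a set $J$. Then
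\[
\rho(i,j)=e([i,j]),\qquad\rho'(i,j)=e(\tau[i,j]).
\]
It follows that $w_{k,k+1}=w'_{k,k+1}=0$, and that $\rho(i,j)=\rho'(i,j)$ unless $i=k+1$ or $j=k$. When $w_{ab}$ and $w_{ka}+w_{k+1,a}$ are expanded by \eqref{eq:w}, for $a,b\notin\{k,k+1\}$, the exceptional terms are absent or cancel. This proves (W4).

For an interval $J$ set
\[
\Delta(J)=e(J\cup\{k\})+e(J\cup\{k+1\})-e(J\cup\{k,k+1\})-e(J).
\]
If $J=[k+2,j]$, then \eqref{eq:telescope} gives $\sum_{a\in J}\delta_a=-\Delta(J)$. In these four submatrices only the columns in $J$ can be nonzero, so $\Delta(J)\geq0$ by \eqref{eq:submod}. If $J=[i,k-1]$, then $\sum_{a\in J}\delta_a=\Delta(J)$. Now only the rows in $J$ can be nonzero, and $\Delta(J)\geq0$ by the column version of \eqref{eq:submod}. This proves (W5), and with it (i).

\smallskip
For (ii), let $D^{(g)}:C^g\to C^{g-1}$ be the restriction of $D$ to degree $g$. Define the coefficient of $T^g$ in $\rho(i,j)$ to be the ordinary rank of the part of $D^{(g)}$ with block rows $\geq i$ and block columns $\leq j$. Define $w_{ij}$ for $i<j$ by \eqref{eq:w}, and set $w_{ji}=T^{-1}w_{ij}$. Nonnegativity and Step 3 hold for each $D^{(g)}$ separately.

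In Step 1, take $P,\xi$ from $D^{(g+1)}$ and $\eta,Q$ from $D^{(g)}$, and let the middle entry of $G$ be the identity of $C_i^g$. The equation $D^{(g+1)}D^{(g)}=0$ gives $-\xi\eta=PZ^{(g)}+Z^{(g+1)}Q$. The same argument then bounds the coefficient of $T^g$ in $\sum_jw_{ij}$ by $\dim C_i^g$. Summed over $i$, these coefficients give $\rk D^{(g+1)}+\rk D^{(g)}$. This equals $\dim C^g$, since $D$ is conjugate to the acyclic $D_0$. So all the bounds are equalities, which is (W2), and Step 2 follows as before.
\end{proof}

\subsection{From weighted rulings to representations}

\begin{lemma}\label{lem:sufficient}
If a plat $K$ has a $d$-graded weighted ruling of weight $\bn\neq0$, then $\A(K,*)$ has a $d$-graded representation of graded dimension $\bn$ over every field.
\end{lemma}

\begin{proof}
Let $V$ have graded dimension $\bn$, and put $F_i=C_i\oplus\dots\oplus C_N$. By a \emph{normal basis} for $D$ we mean a homogeneous basis of $C$, with a \emph{level} in $\{1,\dots,N\}$ assigned to each vector, such that:
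\begin{itemize}
\item $F_i$ is spanned by the vectors of level at least $i$;
\item the basis is divided into pairs $\{u,u^*\}$ of distinct levels, and $D$ sends the member of smaller level to its partner and the other member to $0$.
\end{itemize}
Its \emph{type} is the matrix whose $(i,j)$ entry is the sum of $T^{\deg u}$ over the vectors $u$ of level $i$ with $u^*$ of level $j$.

We choose $x_1,x_2,\dots$ in turn so that each $D_m$ has a normal basis whose type is the given matrix $w$ in its slice. This holds for $D_0$ by (W2) and (W3). Suppose it holds for the matrix $D$ to the left of a crossing $\sigma_k$. Since $w_{k,k+1}=0$, we have $F_kD\subset F_{k+2}$, which is condition (a).

Write $\delta_a=\delta_a^+-\delta_a^-$, separating positive and negative coefficients. By (W4), $\delta_a^+\leq w_{ka}$ and $\delta_a^-\leq w_{k+1,a}$. So for each $a$ we can select basis vectors of level $k$ with partners at level $a$, of graded count $\delta_a^+$. We can likewise select vectors of level $k+1$ with partners at level $a$, of graded count $\delta_a^-$. Go through the levels $a$ in the order $\prec$. By \eqref{eq:dominance} and $\sum_a\delta_a=0$, the selected vectors can be matched into couples $(u,v)$ of equal degree, where $u$ has level $k$, $v$ has level $k+1$, and the levels $a$ of $u^*$ and $b$ of $v^*$ satisfy $b\prec a$.

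For each couple, replace $v$ by $v+u$, and give it a partner of level $b$ as follows.
\begin{itemize}
\item[Case 1:] $k+1<b<a$. Then $(v+u)D=v^*+u^*$. Replace $v^*$ by $v^*+u^*$.
\item[Case 2:] $b<a<k$. Then $(v^*+u^*)D=v+u$. Replace $v^*$ by $v^*+u^*$.
\item[Case 3:] $a<k$ and $b>k+1$. Then $uD=0$, so $(v+u)D=v^*$. Keep $v^*$.
\end{itemize}
Now reassign the levels $k$ and $k+1$. In each couple $u$ gets level $k$ and $v+u$ gets level $k+1$. The unselected vectors of level $k$ move to level $k+1$, and vice versa. Rows $k$ and $k+1$ of the new type have the entries
\[
(w_{k+1,a}-\delta_a^-)+\delta_a^+=w'_{ka},\qquad(w_{ka}-\delta_a^+)+\delta_a^-=w'_{k+1,a},
\]
so the new type is $w'$.

For $i\neq k+1$, the new vectors of level at least $i$ still span $F_i$, because $a>b$ in Cases 1 and 2. Those of level at least $k+1$ span a graded subspace $F'$ with $F_{k+2}\subset F'\subset F_k$, and $F'/F_{k+2}$ projects isomorphically onto $F_k/F_{k+1}$. Hence
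\[
F'/F_{k+2}=\{(\alpha,-\alpha x):\alpha\in V\}\subset C_k\oplus C_{k+1}
\]
for an endomorphism $x$ of $V$ of degree $\mu(k)-\mu(k+1)$. Assign $x$ to this crossing. The corresponding matrix $B$ sends $(\alpha,-\alpha x)$ to $(0,\alpha)$, so it carries $F'$ to $F_{k+1}$, and it preserves the other $F_i$. It therefore takes the new basis to a normal basis of type $w'$ for $B^{-1}DB$. This completes the induction.

At the right end, (W3) says that all vectors of level $2i-1$ are paired with vectors of level $2i$ and conversely. This gives (b), and Lemma~\ref{lem:matrices} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:plat} we may assume that $K$ is a plat. Lemma~\ref{lem:necessary} gives (i)$\Rightarrow$(iii), Lemma~\ref{lem:sufficient} gives (iii)$\Rightarrow$(ii), and (ii)$\Rightarrow$(i) is trivial.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rank}}

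We need a fact from ring theory, which we prove for lack of a reference. Rank functions are treated as states on an ordered monoid of matrices in \cite{HL}. The order used here is modeled on the degeneration of tensors \cite{Str}.

\begin{lemma}\label{lem:state}
A ring $R$ with the rank property carries a Sylvester rank function.
\end{lemma}

\begin{proof}
Let $s$ be a central indeterminate. For matrices over $R$, write $A\lesssim B$ if there are matrices $X,Y$ over $R[s^{\pm1}]$ such that $XBY-A$ has entries in $sR[s]$. This relation is transitive: given $A\lesssim B\lesssim C$, replace $s$ by a high power of $s$ in the second relation and substitute it into the first. It is compatible with $\oplus$. We have $XAY\lesssim A$ for $X,Y$ over $R$, and conjugating by $\sm{s&0\\0&1}$ shows that $A\oplus B\lesssim\sm{A&C\\0&B}$.

We claim that $I_m\lesssim I_n$ implies $m\leq n$. Clearing denominators gives an $m\times n$ matrix $X$ and an $n\times m$ matrix $Y$ over $R[s]$ with $XY=s^h(I_m+sW)$, where $W$ is a matrix over $R[s]$. For $L>h$, the last factor is invertible modulo $s^L$. Map $R[s]/(s^L)$ to $\Mat_L(R)$ by sending $s$ to a nilpotent Jordan block. The image of $s^hI_m$ is then the product of an $mL\times nL$ and an $nL\times mL$ matrix over $R$, and it contains $I_{m(L-h)}$ as a submatrix. The rank property gives $m(L-h)\leq nL$. Letting $L\to\infty$ proves the claim.

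Identify $A$ and $B$ when $A\lesssim B\lesssim A$. The classes form a commutative monoid under $\oplus$. Preorder its Grothendieck group by declaring $[A]-[B]\geq0$ whenever $B\lesssim A$. Every matrix $A$ with $m$ rows satisfies $0\lesssim A\lesssim I_m$, so $[I_1]$ is an order unit: its multiples dominate every element. If $[I_1]\leq0$, then $I_1\oplus Z\lesssim Z$ for some $Z$, with $n$ rows say. Iterating gives $I_m\lesssim Z\lesssim I_n$ for all $m$, contrary to the claim.

Thus the quotient by the subgroup $\{g:0\leq g\leq0\}$ is a nonzero partially ordered abelian group with an order unit. Any such group has an order-preserving homomorphism to $\R$ that sends the unit to $1$ \cite[Chapter 4]{Go}. Its value on $[A]$ is the required $\rk A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
A nonempty rational polytope has a rational point, so (i)$\Leftrightarrow$(iv) follows from Theorem~\ref{thm:main}, for every front of $K$. A ring that maps unitally to $\Mat_n(\F)$ has the rank property, so (i)$\Rightarrow$(ii). The quotient map gives (ii)$\Rightarrow$(iii). Finally, if (iii) holds, Lemmas~\ref{lem:state} and~\ref{lem:necessary} give (iv) for a plat front of $K$, and hence (i).
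\end{proof}

\section{Knots with Prescribed Dimensions of Representations}\label{sec:dimensions}

Let $I_1,\dots,I_m$ be nonempty subsets of $\{1,\dots,\ell\}$. For $n\geq1$, consider the system
\begin{equation}\label{eq:system}
\sum_{i\in I_p}y_i=n\quad(1\leq p\leq m),\qquad y_1,\dots,y_\ell\in\{0,1,\dots,n\}.
\end{equation}

\begin{theorem}\label{thm:universal}
From $I_1,\dots,I_m$ one can construct, in polynomial time, the front of a Legendrian knot $K$ with $r(K)=0$ and $O(\ell^2+\ell\sum_p|I_p|)$ singularities, such that the following hold for all $n\geq1$ and all fields.
\begin{itemize}
\item[(i)] If \eqref{eq:system} is solvable, then $\A(K,*)$ has a $\Z$-graded representation on an $n$-dimensional space concentrated in degree $0$.
\item[(ii)] If $\A(K,*)$ has an ungraded $n$-dimensional representation, then \eqref{eq:system} is solvable.
\end{itemize}
\end{theorem}

\subsection{Consequences}

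We derive two applications before constructing $K$.

\begin{theorem}\label{thm:monoid}
For every submonoid $S\subset\N$ there is a Legendrian knot $K$ with $r(K)=0$ such that, for every field and every $d\geq0$, the total dimensions of the $d$-graded representations of $\A(K,*)$ are exactly the positive elements of $S$.
\end{theorem}

\begin{proof}
For $S=\{0\}$, apply Theorem~\ref{thm:universal} to the equations $y_1=n$, $y_2=n$, $y_1+y_2=n$. Any other $S$ is generated by finitely many positive integers $s_1,\dots,s_k$. Take unknowns $z_i$ and $y_{ij}$, for $1\leq i\leq k$ and $1\leq j\leq s_i$, and the equations
\[
y_{ij}+z_i=n\quad\text{for all }i,j,\qquad\sum_{i,j}y_{ij}=n .
\]
The first equations say that $y_{ij}$ is independent of $j$. So the system is solvable exactly when $n=\sum_is_iy_i$ for some $y_i\in\N$, that is, when $n\in S$.
\end{proof}

Taking $S=k\N$ gives a knot with minimal dimension $k$. This answers the questions from \cite{Siv,NR} recalled before Theorem~\ref{thm:intromonoid}. The next result complements Corollary~\ref{cor:poly}.

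\begin{theorem}\label{thm:hard}
\begin{itemize}
\item[(i)] For each $k\geq1$ there is a Legendrian knot whose front has $O(k^2)$ singularities and whose smallest representation has dimension $2^k$.
\item[(ii)] For each fixed $n\geq1$, it is NP-complete to decide from the front of a knot whether its DGA has an ungraded $n$-dimensional representation. In particular, the existence of a normal ruling is NP-complete.
\end{itemize}
\end{theorem}

\begin{proof}
For (i), use the equations
\[
y_j+z_j=n,\qquad y_j'+z_j=n\qquad(0\leq j\leq k),
\]
together with $y_j+y_j'+z_{j+1}=n$ for $0\leq j<k$, and $y_k=n$. They amount to $y_{j+1}=2y_j$ and $y_k=n$, so they are solvable exactly when $2^k$ divides $n$. There are $O(k)$ unknowns and $O(k)$ equations, each with at most three terms.

For (ii), a weighted ruling is a certificate of polynomial size. For hardness we reduce from exact cover, which is NP-complete \cite{Karp}. That problem asks whether a system $\sum_{i\in I_p}y_i=1$ has a solution with $y_i\in\{0,1\}$. Introduce further unknowns $u_1,\dots,u_n,v$ and impose
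\[
u_j+v=n\quad\text{for all }j,\qquad\sum_ju_j=n,\qquad v+\sum_{i\in I_p}y_i=n\quad\text{for all }p.
\]
The first two conditions force $u_j=1$ and $v=n-1$. So this system, which has the form \eqref{eq:system}, is solvable exactly when the given one is.
\end{proof}

\subsection{Construction of the knot}

Each unknown will be carried by a pair of parallel strands, and each equation will be imposed by a zigzag. Tangles are composed from left to right, and $\overline H$ denotes the reflection of $H$ in a vertical line. A \emph{permutation braid} is a front without cusps in which any two strands cross at most once.

\smallskip\noindent\emph{Step 1: a tangle for each equation.}
Start with $2\ell+2$ strands, named from top to bottom
\[
Y_1,Y_1',\dots,Y_\ell,Y_\ell',Z,Z',
\]
with integer potentials $\mu(Y_i)=2$, $\mu(Y_i')=\mu(Z)=1$ and $\mu(Z')=0$. For $I\subset\{1,\dots,\ell\}$ with $s=|I|\geq1$, let $H_I$ be the composite of the following three tangles.
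\begin{itemize}
\item[(1)] A permutation braid brings the $Y_i$ with $i\in I$, together with $Z$, to the top $s+1$ positions. It preserves the order of these strands and the order of the others.
\item[(2)] The top $s$ strands make a half twist. The first descends across the other $s-1$, then the new top strand descends across the next $s-2$, and so on.
\item[(3)] The block $A$ of the top $s+1$ strands makes a zigzag. Precisely, insert $s+1$ left cusps, one above another, directly below $A$. Follow them by the permutation braid that collects their upper branches, in order, into a block $B$, above the block $C$ of their lower branches, also in order. Then close off $A\cup B$ with the reflection of this arrangement of cusps and crossings. The $j$-th strand of $A$ is thereby connected, through the $j$-th strand of $B$, to the $j$-th strand of $C$, which continues to the right.
\end{itemize}
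In $L_I=H_I\overline{H_I}$, each of the $2\ell+2$ arcs ends in the position and with the potential it had at the start. We keep the names $Y_i,Y_i',Z,Z'$ for these arcs.

\smallskip\noindent\emph{Step 2: doubling.}
In $L_{I_1}\cdots L_{I_m}$, replace each arc $X$ by a \emph{ribbon}. This consists of $X^-=X$ and a slight upward translate $X^+$, whose potential is larger by $1$. Each crossing becomes a cluster of four crossings, and each cusp becomes a cluster of two cusps and one crossing. Call the resulting tangle $W$, after a small perturbation to separate the $x$-coordinates of singularities. At both ends of $W$ the potentials read
\begin{equation}\label{eq:potentials}
(3,2,2,1),\ \dots,\ (3,2,2,1),\ (2,1,1,0).
\end{equation}
Put $E=\sigma_2\sigma_6\cdots\sigma_{4\ell+2}$, which crosses the middle strands of each group of four. Close the tangle $E\,\sigma_{4\ell+1}^2\,W\,E$ at both ends by cusps joining positions $2j-1$ and $2j$. The result is a link with $2\ell+2$ components and an integer Maslov potential.

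\smallskip\noindent\emph{Step 3: joining the components.}
For $2\leq j\leq2\ell+2$, choose $k<2j-1$ so that positions $k$ and $2j-1$ have the same potential in \eqref{eq:potentials}; one of $k=1,2,4$ will do. Let $\gamma_j$ be the permutation braid that raises strands $2j-1,2j$ together to positions $k+1,k+2$. Put $J_j=\gamma_j\sigma_k\overline{\gamma_j}$. We define $K$ to be the closure, by the same cusps, of
\[
J_2J_3\cdots J_{2\ell+2}\;E\;\sigma_{4\ell+1}^2\;W\;E .
\]

The permutation of $J_j$ is the transposition $(k\ \ 2j-1)$. If the $J_j$ are inserted one at a time in increasing order, then $J_j$ joins the $j$-th component to the union of the previous ones. Hence $K$ is a knot. Since $J_j$ preserves \eqref{eq:potentials}, $K$ has an integer Maslov potential, and $r(K)=0$. Each $L_I$ has $O(\ell|I|)$ singularities and each $J_j$ has $O(\ell)$, which gives the bound in Theorem~\ref{thm:universal}.

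\subsection{Proof of Theorem~\ref{thm:universal}}

By Theorem~\ref{thm:main}, it suffices to prove both statements for weighted rulings of weight $n$.

\begin{proof}[Proof of (i)]
Let $(y_i)$ solve \eqref{eq:system}, and put $y_{\ell+1}=n$. We build a $\Z$-graded weighted ruling piece by piece, adding normal rulings as in Example~\ref{ex:sum}. Call the pairing of each position $2j-1$ with $2j$ \emph{standard}. Let $w^y$ be the matrix that, on the $i$-th group of four strands, is the sum of $n-y_i$ copies of the pairing $\{1,2\},\{3,4\}$ and $y_i$ copies of the pairing $\{1,3\},\{2,4\}$. Both pairings are graded, by \eqref{eq:potentials}.

The braid $J_j$ has a graded normal ruling that is standard at both ends and whose only switch is the middle crossing $\sigma_k$. The switch is normal because $k+1$ is paired there with $k+2$, which comes first in \eqref{eq:order}. Use $n$ copies of this ruling.

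On the $i$-th group of the first $E$, start from the standard pairing and take $n-y_i$ rulings that switch and $y_i$ that do not. This ends at $w^y$. On the last $E$ use the reflection. In the last group, $w^y$ involves only the pairing $\{1,3\},\{2,4\}$, so it passes through $\sigma_{4\ell+1}^2$ with no switches.

It remains to join $w^y$ to itself across the double of $L_I$, for each $I=I_p$. For $1\leq i\leq\ell$ define a subtangle of $L_I$ by
\[
G_i=\begin{cases}Y_i\cup Y_i'\cup Z\cup Z'&\text{if }i\in I,\\ Y_i\cup Y_i'&\text{if }i\notin I.\end{cases}
\]
If $i\notin I$, then $G_i$ has no singularities. If $i\in I$, its first half has three crossings. One is between $Y_i'$ and $Z$, and the other two are between $Y_i$ and $Z$, beside the left and right cusps of the zigzag. In the numbering of $G_i$ they are $\sigma_2$, $\sigma_4$ and $\sigma_2$, and each involves two strands of equal potential. Every cusp joins a standard pair. So in both cases the standard pairing in each slice of $G_i$ is a graded normal ruling. It gives rulings of the two copies $G_i^+$ and $G_i^-$ in the double. Likewise, the standard pairing is a graded normal ruling of any single ribbon, with a switch in each cusp cluster.

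For each $i$, take the rulings of $G_i^+$ and $G_i^-$ each $y_i$ times, and the rulings of the ribbons of $Y_i$ and $Y_i'$ each $n-y_i$ times. The strands in the ribbons of $Y_i$ and $Y_i'$ are covered $n$ times. Those in the ribbons of $Z$ and $Z'$ are covered $\sum_{i\in I}y_i=n$ times. The sum is therefore a weighted ruling of weight $n$, and it equals $w^y$ at both ends.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $w$ be an ungraded weighted ruling of $K$ of weight $n$. We claim that, outside the clusters, the weight between the two strands of a ribbon is constant along that ribbon in $W$. At a doubled crossing this is Lemma~\ref{lem:crossing}. Beside a doubled cusp, the four strands, numbered $1$ to $4$, form a closed set. If $u$ is the total weight between $\{1,2\}$ and $\{3,4\}$, then (W2) gives
\[
2w_{12}+u=2n=2w_{34}+u,
\]
so $w_{12}=w_{34}$. Singularities that do not involve the two strands leave their weight unchanged, and the claim follows.

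Write $n-y_i$ for this constant on the ribbon of $Y_i$, so that $y_i\in\{0,\dots,n\}$. By (W2), the two strands of this ribbon have total weight $2y_i$ with all other strands. The strands of the ribbon of $Z$ cross each other immediately before $W$, so by (W4) its constant is $0$. These two strands have total weight $2n$ with all other strands.

Now fix $I=I_p$ and look at the double of $H_I$, where $A,B,C$ denote the doubled blocks. Consider the slice between the two halves of the zigzag (3). The set $B\cup C$ is closed there, since it is created by left cusps followed by crossings within the set. Reading from the right, $A\cup B$ is closed as well. So $A$ has weight zero both with $B$ and with the complement of $A\cup B$; that is, $A$ is closed. The first half of (3) does not alter the weights within $A$. By (W2), $A$ is thus already closed in the slice between (2) and (3).

In that slice, the ribbons of distinct $Y_i$, $i\in I$, have weight zero with one another. Indeed, once a ribbon has made its descent in (2), it has weight zero with the ribbons it has just crossed, by Lemma~\ref{lem:crossing}. All later crossings in (2) take place among those ribbons, so this remains true.

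Consequently the whole weight $2y_i$ leaving the ribbon of $Y_i$, for $i\in I$, goes to the ribbon of $Z$. The whole weight $2n$ leaving the ribbon of $Z$ goes to these ribbons. Hence $\sum_{i\in I_p}2y_i=2n$ for every $p$, and $(y_i)$ solves \eqref{eq:system}.
\end{proof}

\end{document}
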